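\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\ZL{Z^{LMO}}
\def\ve{\varepsilon}
\def\clos#1{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The LMO invariant and the Alexander polynomial, by a crossing change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garoufalidis and Habegger that the LMO
invariant and the Alexander polynomial of a closed 3-manifold with $H_1=\BZ$
determine each other. The proof works from the definition of the LMO invariant,
and consists of a vertex count, a crossing change and the expansion of a
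determinant. It does not use the Conway weight system, Milnor invariants, the
wheeling theorem or the \AA rhus integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Le, Murakami and Ohtsuki \cite{LMO} assigned to each closed oriented 3-manifold
$M$ a series $\ZL(M)$ of trivalent graphs. When the first Betti number of $M$ is
positive, this series reduces to classical invariants. Habegger \cite{Ha} showed
this for $b_1\ge3$, and Habegger and Beliakova \cite{HB} for $b_1=2$.
Garoufalidis and Habegger \cite{GH} treated the case $H_1(M,\BZ)=\BZ$, where the
classical invariant is the Alexander polynomial. Lieberum \cite{Li} later
allowed torsion in $H_1$.

The proof in \cite{GH} rests on three substantial theorems. The first recovers
the Conway polynomial from the Kontsevich integral \cite{B-NG}. The second
evaluates the Conway weight system on Chinese characters \cite{Kr1,KSA}. The
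third, which serves to pass from knots in $S^3$ to the general case, relates
the tree part of the Kontsevich integral to Milnor's invariants \cite{HM}.
Lieberum's proof uses the first two, together with cabling and the \AA rhus
integral. Another route is through Kricker's surgery formula \cite{Kr2}, which is
built on the \AA rhus integral and on the exact Kontsevich integral of the Hopf
link \cite{BLT}.

The purpose of this note is to prove the main theorem of \cite{GH} without any
of these results. Knots in $S^3$ need no separate treatment. The only terms of
the Kontsevich integral that we compute come from a single chord.

\subsection{Statement of the result}

Let $\omega_k$ be the wheel with $k$ legs. For an even power series
$f=\sum_{m\ge1}f_{2m}h^{2m}$, put $\omega(f)=\sum_m f_{2m}\omega_{2m}$. We write
$\exp_\sqcup$ for the exponential with respect to disjoint union, and $\clos{C}$
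for the sum of all ways of gluing the legs of $C$ in pairs. Let $\nu$ be the
Kontsevich integral of the unknot, and define the series $b(h)$ by requiring
that the wheel part of the logarithm of $\nu$ be $\omega(b)$.

\begin{theorem}\label{thm.main}
Let $M$ be a closed, connected, oriented 3-manifold with $H_1(M,\BZ)=\BZ$. Let
$A(M)$ be its Alexander polynomial, normalized to be symmetric and to take the
value $1$ at $t=1$. Then
\begin{equation}\label{eq.main}
\ZL(M)=\Big\langle \exp_\sqcup\,
\omega\big(2b(h)-\tfrac12\log A(M)(e^h)\big)\Big\rangle .
\end{equation}
Conversely, $A(M)$ can be calculated from $\ZL(M)$.
\end{theorem}

This is \cite[Theorem 1]{GH}, together with the formula obtained in its proof.
The series $b$ does not depend on $M$; it comes from the normalization of $\ZL$.
Its value is known to be $\frac12\log\frac{\sinh(h/2)}{h/2}$, see
\cite[Section 2.2]{GH} or \cite{BLT}, but we do not use this in the proof.

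\medskip
Here is the idea. Present $M$ by surgery on $K\cup L$, where $K$ is a $0$-framed
\emph{unknot}. Counting vertices shows that only wheels and ``combs'' contribute
to $\ZL(M)$. The wheels are those of the unknot. A crossing change shows that
the coefficients of the combs form the equivariant linking matrix $W$ of $L$.
Gluing the combs into cycles gives $-\frac12\log\det W$, up to normalization,
and $\det W$ is the Alexander polynomial.

\subsection{Acknowledgment}

The objects used below are not new. The vertex count is a variant of those in
\cite{Ha,GH}, and the rule for adding a strut in Fact 4 is recorded in
\cite{GH}. The closest earlier work is Kricker's \cite{Kr2}, to which we owe the
use of surgery in the complement of an unknot, with $\det W$ as the source of the
wheels; see also \cite{Rz}. The content of Lemma \ref{lem.comb} is part of his
surgery formula. Garoufalidis and Rozansky \cite{GR} also obtained it, from an
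axiomatic description of equivariant linking numbers, and our grading $d$ is a
form of their Euler degree. The contribution of this note is a direct proof of
that lemma, with $K$ kept straight, and the observation that the lemma and a
count suffice for the whole theorem.

\section{Preliminaries}

\subsection{Preliminaries on Chinese characters}

A \emph{(Chinese) character} is a vertex-oriented uni-trivalent graph whose
legs have colors in $\{0,1,\dots,n\}$. Its degree is half its number of
vertices. Legs of color $0$ are called \emph{hairs}. Let $\B$ be the completed
span of characters modulo the AS and IHX relations. These relations preserve the
degree, the number of legs of each color, the number of components and the first
Betti number. By AS,
\begin{equation}\label{eq.as}
\text{a character vanishes if two legs of one color meet at a trivalent vertex.}
\end{equation}

A \emph{strut} is a character with just one edge. The legs of a wheel will
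always be hairs. For $i,j\ge1$ and $k\ge0$, the \emph{comb} $c_{ij}(h^k)$ is a
path from a leg of color $i$ to a leg of color $j$, with $k$ hairs attached, all
on the same side. We extend $c_{ij}$ linearly to power series in $h$. By AS,
\begin{equation}\label{eq.rev}
c_{ij}(f(h))=c_{ji}(f(-h)).
\end{equation}
The \emph{excess} of a character is its number of trivalent vertices minus its
number of hairs. Combs and wheels have excess $0$.

\begin{itemize}
\item{\bf Fact 1.} Up to sign, a nonzero connected character of excess $\le0$ is
a comb, a wheel, or a strut at least one of whose legs is a hair.
\end{itemize}
Indeed, a connected character with first Betti number $g$, and with $l$ legs
that are not hairs, has excess $l+2g-2$. If this is $\le0$, the character is a
tree with $l\le2$, or else $g=1$ and $l=0$. By \eqref{eq.as}, a branch all of
whose legs are hairs must be a single hair. This leaves only the characters
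listed.

\medskip
Let $\A$ be the completed space of diagrams on $n+1$ oriented intervals, modulo
STU. Averaging over all orderings of the legs gives an isomorphism
$\chi\colon\B\to\A$, see \cite{B-N,BGRT2}. For a diagram $D$, let $\bar D$ be
the character obtained by forgetting the intervals. A \emph{fusion} merges two
legs of the same color into one, by means of a new trivalent vertex. The STU
relation says that interchanging two adjacent legs changes $D$ by a fusion.
Induction on the number of legs therefore gives:

\begin{itemize}
\item{\bf Fact 2.} $\chi^{-1}(D)-\bar D$ is a linear combination of characters
obtained from $\bar D$ by one or more fusions.
\end{itemize}

Let $P$ denote $\chi^{-1}$ followed by the projection onto connected trees with
exactly two legs that are not hairs, that is, onto the span of the combs. Put
$$
d(D)=\deg D-(\text{number of hairs of }D),
$$
so that combs have $d=1$. A fusion destroys no cycle, and it creates one if the
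graph is connected. A fusion of hairs raises $d$ by $1$, and any other fusion
preserves $d$. So Fact 2 has the following consequences.
\begin{itemize}
\item[(P1)] If $\bar D$ contains a cycle, then $P(D)=0$.
\item[(P2)] If $\bar D$ is a comb, then $P(D)=\bar D$.
\item[(P3)] If $d(D)\ge2$, then $P(D)=0$. If $d(D)=1$, then $P(D)$ does not
depend on the order of the hairs along the interval $0$.
\end{itemize}

\subsection{The Alexander polynomial and the equivariant linking matrix}

Let $K\cup L$ be a framed oriented link in $S^3$, with $L=L_1\cup\dots\cup L_n$.
Suppose that $K$ is a $0$-framed unknot and that $\lk(K,L_i)=0$ for all $i$. The
infinite cyclic cover of $S^3\setminus K$ is $\BR^3$; let $t$ be the deck
transformation given by the meridian of $K$. Each $L_i$ lifts to a framed closed
curve $\tilde L_i$. The \emph{equivariant linking matrix} $W(t)$ has entries
$$
W_{ij}(t)=\sum_{k\in\BZ}\lk(\tilde L_i,t^k\tilde L_j)\,t^k ,
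$$
where self-linking is defined by the framing. It satisfies
$W(t^{-1})=W(t)^{T}$, and $W(1)$ is the linking matrix of $L$. The next fact is
classical, see \cite{Lv} and \cite[Section 7.C]{Rf}; we recall the argument.

\begin{itemize}
\item{\bf Fact 3.} If $H_1(M,\BZ)=\BZ$, then $M$ is obtained by surgery on such
a link, with $W(1)=\ve=\diag(\ve_1,\dots,\ve_n)$ and $\ve_i=\pm1$. Moreover,
$A(M)(t)=\det(\ve W(t))$.
\end{itemize}
The linking matrix of any surgery presentation of $M$ is congruent over $\BZ$ to
$(0)\oplus\Lambda$, with $\Lambda$ unimodular. After adding split unknots with
framings $+1$ and $-1$, the form $\Lambda$ is odd and indefinite, hence
diagonalizable \cite[Chapter V]{Se}. Realize the congruences by handle slides
and changes of orientation, and call the $0$-framed component $K$. Any
self-crossing of $K$ can be changed by blowing up a circle that has linking
number $0$ with all components. In this way we unknot $K$.

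The first homology of the complement of all the curves $t^k\tilde L_i$ in
$\BR^3$ is free over $\BZ[t^{\pm1}]$ on $n$ meridians. Surgery on $L$ imposes
the rows of $W$ as relations. Surgery on $K$ imposes no further relation, since
the lifted longitude of $K$ bounds a disk that meets each $t^k\tilde L_i$
algebraically zero times. So $W$ presents the Alexander module of $M$. Finally,
$\det(\ve W(t))$ is symmetric and equals $1$ at $t=1$.

\subsection{Preliminaries on the $LMO$ invariant}

Let $Z$ be the Kontsevich integral of framed, oriented, parenthesized tangles.
We need only its definition and its formal properties, for which see
\cite{LM,LMO,BGRT2}.
\begin{itemize}
\item[(Z1)] $Z$ respects composition and juxtaposition. A crossing of sign $s$
contributes $\exp(s\tau/2)$, where $\tau$ is a chord joining the two strands. A
cup or cap contributes $\nu^{1/2}$. A change of parentheses between $(uv)w$ and
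$u(vw)$ contributes $\Phi(\tau_{uv},\tau_{vw})^{\pm1}$. Here $\tau_{uv}$ is the
signed sum of the chords joining $u$ to $v$, and the associator $\Phi$ is a
series in two noncommuting variables with $\Phi(x,0)=1$.
\item[(Z2)] For a tangle $T$ without closed components, $\chi^{-1}Z(T)$ is
$\exp_\sqcup$ of a series of connected characters. This remains true when powers
of $\nu$ are inserted on the components. The struts in the series record the
linking numbers and framings. Deleting a component of $T$ amounts to discarding
the characters that have a leg of its color.
\end{itemize}

There are no struts in $\chi^{-1}(\nu)$. So by \eqref{eq.as}, the nonconstant
terms of any power of $\nu$ contain cycles. By Fact 1, all terms of
$\chi^{-1}(\nu)$, with color $0$, have excess $\ge0$. A fusion of hairs raises
the excess, so Fact 2 gives
\begin{equation}\label{eq.nu}
\chi^{-1}(\nu^2)=\exp_\sqcup\big(\omega(2b)+\text{terms of positive excess}\big).
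\end{equation}

For a framed link $J$, let $\check Z(J)$ be $Z(J)$ with one more factor $\nu$ on
each component. Let $\{x\}_m$ denote the degree $m$ part of $x$. If $M$ is
obtained by surgery on $J$, then by definition
\begin{equation}\label{eq.lmo}
\ZL(M)=\sum_{m\ge0}\bigg\{\frac{\iota_m\check Z(J)}
{(\iota_m\check Z(U_+))^{n_+}\,(\iota_m\check Z(U_-))^{n_-}}\bigg\}_m .
\end{equation}
Here $U_\pm$ is the unknot with framing $\pm1$, and $n_\pm$ are the numbers of
positive and negative eigenvalues of the linking matrix of $J$. We take the map
$\iota_m$ in its standard form on characters \cite[Lemma 1.1]{BGRT3}. Cut the
circles open to intervals and apply $\chi^{-1}$. Discard the characters that do
not have exactly $2m$ legs of each color. Then sum over all ways of gluing legs
of the same color in pairs, replacing each resulting circle by the factor $-2m$.

\begin{itemize}
\item{\bf Fact 4.} Let $C$ have $2k\le2m$ legs of color $i$. Multiplying $C$ by
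the term of $\exp_\sqcup(\frac{\ve_i}2c_{ii}(1))$ that brings this number up to
$2m$ multiplies the sum over all gluings by $(-\ve_i)^{m-k}$.
\end{itemize}
Indeed, add one strut $c_{ii}(1)$ to a character with $2j$ legs of color $i$.
The strut either closes up on itself, or is inserted in one of two directions
into one of the $j$ glued pairs. This multiplies the sum by $2j-2m$, and
$$
\frac{(\ve_i/2)^{m-k}}{(m-k)!}\prod_{j=k}^{m-1}(2j-2m)=(-\ve_i)^{m-k}.
$$
Taking $C$ empty, we see that $\iota_m\check Z(U_\pm)$ has constant term
$(\mp1)^m$.

\section{Proofs}

Call a framed oriented tangle $T\subset\BR^2\times[0,1]$ \emph{admissible} if it
consists of a $0$-framed vertical segment $K$, of color $0$, and of arcs
$L_1,\dots,L_n$ with winding number $0$ about $K$. The two ends of each arc are
required to be adjacent points on the bottom, to the right of $K$. We
parenthesize the bottom as $K((L_1L_1)\cdots(L_nL_n))$. Closing up $T$ gives a
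link as in Section 2.2, and every such link arises in this way. To define the
matrix $W$ of $T$, we lift the arcs so that all their ends lie in the same
sheet.

\begin{lemma}\label{lem.comb}
For every admissible tangle $T$,
$$
P(Z(T))=\frac12\sum_{i,j}c_{ij}\big(W_{ij}(e^h)\big).
$$
\end{lemma}

\begin{proof}
Suppose first that $T$ is trivial, with framings $f_i$ on the arcs. Then both
sides equal $\frac12\sum_i f_i\,c_{ii}(1)$. The complement of $K$ has
fundamental group $\BZ$, so the arcs of any admissible tangle are homotopic in
it to trivial arcs. It therefore suffices to show that both sides change in the
same way under a crossing change among the arcs.

Let $T_+$ and $T_-$ differ at a crossing between a point $x$ of $L_i$ and a
point $y$ of $L_j$, where possibly $i=j$. Let $p$ and $q$ be the winding numbers
about $K$ of the initial segments of these arcs, up to $x$ and up to $y$. In the
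cover, the crossing lifts to a crossing of $\tilde L_i$ with
$t^{p-q}\tilde L_j$, and to its translates. Passing from $T_-$ to $T_+$ thus
adds $t^{p-q}$ to $W_{ij}$ and $t^{q-p}$ to $W_{ji}$; if $i=j$, both are added
to $W_{ii}$. By \eqref{eq.rev}, the right side increases by
$c_{ij}(e^{(p-q)h})$.

For the left side, push the arcs to the right of $K$, except for a small loop
around $K$ wherever they cross a fixed half-plane bounded by $K$. Then $T_\pm$
is a composite of three kinds of slices:
\begin{enumerate}
\item[(i)] slices that do not involve $K$, one of which is the chosen crossing;
\item[(ii)] changes of parentheses between $K(vw)$ and $(Kv)w$, where $v$ is a
single strand;
\item[(iii)] full turns of the strand $v$ about $K$.
\end{enumerate}
The grading $d$ is additive under composition. By (Z1), the nonconstant terms in
(i) and (ii) have $d\ge1$. A slice (iii) contributes $e^{\pm H}$, where $H$ is a
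chord from the strand to $K$ and the sign is that of the winding; here $d=0$.

In $Z(T_+)-Z(T_-)$, the chosen crossing contributes
$e^{\tau/2}-e^{-\tau/2}$. This is the chord $\tau$ from $x$ to $y$, which
already has $d=1$, plus terms with larger $d$. By (P3), we may therefore replace
all the other factors (i) and (ii) by $1$, and ignore the order of the hairs
along $K$. Consecutive factors $e^{\pm H}$ on an arc now multiply as ordinary
exponentials, and the exponents on each arc add up to zero. All that remains on
the arcs is
$$
e^{pH}\,x\,e^{-pH}\ \text{ on }L_i
\qquad\text{and}\qquad
e^{qH}\,y\,e^{-qH}\ \text{ on }L_j ,
$$
one after the other if $i=j$. Here $x$ and $y$ stand for the ends of $\tau$.

By STU, the commutator $Hx-xH$ is the chord $\tau$ with a hair attached next to
$x$. (We choose the side in the definition of $c_{ij}$ to be the side of this
hair.) Conjugation by $e^{pH}$ is $\exp(p\operatorname{ad}H)$, so it attaches
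the series of hairs $e^{ph}$ to $\tau$. The hairs coming from $y$ lie on the
opposite side of $\tau$, and by AS they give $e^{-qh}$. By (P2), the left side
also increases by $c_{ij}(e^{(p-q)h})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Present $M$ by a link $K\cup L$ as in Fact 3, and write this link as the closure
of an admissible tangle $T$. Then $\check Z(K\cup L)$ is the closure of $Z(T)$
with a factor $\nu^2$ inserted on $K$ and a power of $\nu$ inserted on each
$L_i$. Let $G\in\B$ be the result of applying $\chi^{-1}$ before closing up.

\smallskip
\emph{The terms of excess zero.}
By (Z2), $\log_\sqcup G$ is a series of connected characters, and Fact 1 lists
the possible terms of excess $\le0$. Struts with a hair do not occur, because
$K$ is $0$-framed and $\lk(K,L_i)=0$. The wheels are unchanged by deleting $L$,
which leaves the straight segment $K$, so they are given by \eqref{eq.nu}. The
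combs in $\log_\sqcup G$ are those in $G$. By (P1) they are unaffected by the
factors $\nu$, so they are given by Lemma \ref{lem.comb}. Put $R=W(e^h)-\ve$, a
matrix of power series without constant terms. Then, modulo characters of
positive excess,
\begin{equation}\label{eq.G}
G\equiv\exp_\sqcup\Big(\sum_i\frac{\ve_i}2c_{ii}(1)\Big)\sqcup
\exp_\sqcup\Big(\omega(2b)+\frac12\sum_{i,j}c_{ij}(R_{ij})\Big).
\end{equation}

The map $\iota_m$ keeps only characters with $2m$ hairs. Such a character of
excess $e$ has $2m+e$ trivalent vertices, so its image has degree $m+e/2$. Hence
the numerator in \eqref{eq.lmo} has no terms of degree less than $m$, and its
degree $m$ part can be computed from the right side of \eqref{eq.G}. In
particular, the denominator enters only through its constant term
$\prod_i(-\ve_i)^m$.

\smallskip
\emph{Removing the struts.}
Let $C$ be a nonzero character with $2m$ hairs in the second factor of
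\eqref{eq.G}. It has $2m$ trivalent vertices and no struts. By \eqref{eq.as}, it
has at most $2m$ legs of each color $i\ge1$. It contributes only if all these
numbers are even, say $2k_i$. By Fact 4, the first factor of \eqref{eq.G}
multiplies the sum over all gluings of $C$ by $\prod_i(-\ve_i)^{m-k_i}$. After
division by the denominator, this becomes $\prod_i(-\ve_i)^{k_i}$. Therefore
$$
\ZL(M)=\big\langle\exp_\sqcup\omega(2b)\sqcup E\big\rangle,
$$
where $E$ is obtained from $\exp_\sqcup(\frac12\sum c_{ij}(R_{ij}))$ by gluing
the legs of each color $i\ge1$ in pairs, in all ways, with weight $-\ve_i$ for
each pair.

\smallskip
\emph{The determinant.}
This gluing joins the combs into cycles, that is, into wheels. By the
exponential formula, $E$ is $\exp_\sqcup$ of the sum of the connected gluings.
There are $2^{r-1}(r-1)!$ ways to join $r$ labeled paths into one cycle. After
summing over the colors, each way contributes $\omega(\tr(-\ve R)^r)$. The
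directions of the paths do not matter, by \eqref{eq.rev} and
$R_{ji}(-h)=R_{ij}(h)$. Since $r$ combs come with the coefficient $1/(2^rr!)$,
we get
$$
\log_\sqcup E=\omega\Big(\sum_{r\ge1}\frac1{2r}\tr(-\ve R)^r\Big)
=\omega\Big(-\frac12\log\det(1+\ve R)\Big).
$$
But $1+\ve R=\ve W(e^h)$, which has determinant $A(M)(e^h)$ by Fact 3. This
proves \eqref{eq.main}.

\smallskip
\emph{The converse.}
Write $2b(h)-\frac12\log A(M)(e^h)=\sum_m\alpha_{2m}h^{2m}$. By \eqref{eq.main},
$$
\{\ZL(M)\}_m=\alpha_{2m}\clos{\omega_{2m}}+
(\text{a universal expression in }\alpha_2,\dots,\alpha_{2m-2}).
$$
So the $\alpha_{2m}$, and with them $A(M)$, are determined recursively, provided
that $\clos{\omega_{2m}}\ne0$. To check this, apply the weight system of the Lie
algebra $(\BR^3,\times)$. With a vector $z$ on every leg, $\omega_{2m}$
evaluates to $\tr(\operatorname{ad}z)^{2m}=2(-|z|^2)^m$. By Wick's formula,
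$\clos{\omega_{2m}}$ evaluates to the mean of this function for a standard
Gaussian vector $z$, which is not zero.
\end{proof}

\begin{remark}
As a check on the signs, take $b(h)=h^2/48+\cdots$. Then \eqref{eq.main} gives
$$
\{\ZL(M)\}_1=-\tfrac12\big(\tfrac12A(M)''(1)-\tfrac1{12}\big)\clos{\omega_2}.
$$
The expression in parentheses is the Lescop invariant of $M$, in agreement with
\cite{HB}.
\end{remark}

\end{document}
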